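\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bx}{\mathbf{x}}\newcommand{\by}{\mathbf{y}}
\newcommand{\bq}{\mathbf{q}}\newcommand{\bn}{\mathbf{n}}
\newcommand{\bj}{\mathbf{j}}\newcommand{\bu}{\mathbf{u}}
\newcommand{\bX}{\mathbf{X}}\newcommand{\Eo}{E_{\rm out}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Loss of vortex line length by Kelvin wave radiation
in the Gross-Pitaevskii equation.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The sound radiated by Kelvin waves is bounded directly from the
Gross-Pitaevskii equation, without assuming small amplitudes or random
phases. We show that in a time $t$ any solution of energy $E$ emits at most
$\frac12E^2Q^4t\ln(e+Qt)$ into phonons with wavenumber below $Q$. We then
prove that a thin vortex loop of any smooth shape loses energy at no less
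than an explicit quadrupole rate for as long as it keeps its pattern of
motion. If this rate is non-zero, the Kelvin waves on a loop of size $R$
healing lengths cannot persist beyond a time of order $R^7/\ln^5R$. The
corresponding Vinen coefficient is not a constant, but falls as
$R^{-5}\ln^5R$.
\end{abstract}

\maketitle

A turbulent fluid without viscosity still has to dispose of its energy. In
superfluid helium-4 a vortex tangle continues to decay when the normal fluid
has all but vanished \cite{davis,walmsley}, and the energy is believed to
end up as sound. The decay of the line length $\ell$ in a volume $V$ is
usually written as \cite{vinen57}
\begin{equation}
\frac{\dd L}{\dd t}=-\frac{\kappa}{2\pi}\chi_2L^2~,\qquad L=\ell/V~,
\label{vinen}
\end{equation}
where $\kappa$ is the quantum of circulation. Leadbeater, Samuels, Barenghi
and Adams \cite{lead} simulated Kelvin waves on vortex rings with the
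Gross-Pitaevskii (GP) equation and reached two conclusions: the waves
shorten the vortex by radiating, and they do so slowly, with
$\chi_2\sim0.006$ against the value $0.3$ associated with experiment. On the
analytical side, Vinen \cite{vinen01} estimated the radiated power, Kozik
and Svistunov \cite{ks05} calculated the rate at which two weak Kelvin waves
annihilate into a phonon, and Yang \cite{yang} recently added a splitting
process. The sound from a distorted ring has been treated by matched
expansions \cite{pismen} and by effective field theory \cite{gmn}, following
the classical theory of vortex sound \cite{lighthill,mohring}. These are
formal expansions, and their errors are not controlled over the long time on
which radiation acts. Rigorous work on the GP equation has addressed sound
in the absence of vortices \cite{bds}, and the local induction law for a
filament \cite{jerrard,dpjmw}. The latter concerns times of the order of a
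Kelvin period, during which the radiated energy is negligible. To our
knowledge no rate of Kelvin wave radiation has been proved for the GP
equation.

Here we prove a quantitative form of each conclusion of Ref.~\cite{lead}.
The main result, Theorem~3, is a lower bound on the loss of energy and line
length for Kelvin waves of finite amplitude. It has the exact quadrupole
constant, and it holds up to the radiative time itself, which exceeds the
Kelvin period by a factor $R^5/\ln^4R$. Nothing is assumed about the
mechanism of the Kelvin wave cascade, which has long been debated
\cite{ks04,ln,ks26}.

We measure distance in healing lengths and velocity in units of the sound
speed, so that $\kappa=2\pi$ and
\begin{equation}
i\partial_t\psi=-\tfrac12\nabla^2\psi+(|\psi|^2-1)\psi~.
\end{equation}
We consider solutions of finite energy in unbounded three-dimensional
space, which exist for all time \cite{gerard}. Let $\eta=|\psi|^2-1$ and
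$\bj={\rm Im}\,\psi^*\nabla\psi$. The energy density is
$\mathcal E=\frac12|\nabla\psi|^2+\frac12\eta^2$, and its integral $E$ is
conserved. The local conservation laws are
\begin{gather}
\partial_t\eta+\nabla\cdot\bj=0~,\nonumber\\
\partial_t\bj+\nabla\cdot T+\nabla(\eta-\tfrac14\nabla^2\eta)=0~,
\label{cons}
\end{gather}
with the stress
\begin{equation}
T_{ik}={\rm Re}\,\partial_i\psi^*\partial_k\psi+\tfrac12\eta^2\delta_{ik}~,
\qquad|T|\le2\mathcal E~.
\label{stress}
\end{equation}
The modulus of a tensor is the root of the sum of its squared components.

To separate out the sound we use Lighthill's rearrangement of
Eq.~(\ref{cons}) \cite{lighthill}. Write
$\hat f(\bq)=\int fe^{-i\bq\cdot\bx}\dd^3x$, $\bq=q\bn$ and
$\Omega=q(1+q^2/4)^{1/2}$. The phonon amplitude
$a=(\Omega/q)\hat\eta+\bn\cdot\hat\bj$ obeys the exact equation
$i\partial_ta=\Omega a+q\hat T_{nn}$, where $T_{nn}=n_in_kT_{ik}$. The
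amplitude emitted between times $0$ and $t$ is therefore
\begin{equation}
b=e^{i\Omega t}a(t)-a(0)=-iq\int_0^te^{i\Omega s}\hat T_{nn}(\bq,s)\,\dd s~.
\label{b}
\end{equation}
Given a weight $0\le w(q)\le1$ that selects a band of wavenumbers, we put
\begin{equation}
\|f\|^2=\frac12\int w(q)|f|^2\frac{\dd^3q}{(2\pi)^3}~.
\end{equation}
Then $\|a\|^2$ is the Bogoliubov energy in the band, and $W=\|b\|^2$ is the
energy emitted into it. We write $W_Q$ when the band is $q<Q$.

The first result limits the emission from any state, including a tangle that
reconnects.

{\it Theorem 1.} For every solution and all $Q,t>0$,
\begin{equation}
W_Q\le\tfrac12E^2Q^4\,t\,\ln(e+Qt)~.
\label{thm1}
\end{equation}

The proof is the duality argument used for dispersive estimates \cite{gv}.
In Eq.~(\ref{b}) we bound the $nn$ component by the modulus of the whole
time-integrated tensor and expand the square. Since $\int|T|\le2E$,
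\begin{equation}
W_Q\le2E^2\int_0^t\!\!\int_0^t\sup_{\bx}|K_0(\bx,s-s')|\,\dd s\,\dd s'~,
\label{tt}
\end{equation}
where
\[
K_0(\bx,s)=\frac1{2\pi^2}\int_0^Qq^4\,\frac{\sin qx}{qx}\,
e^{i\Omega s}\dd q~,\qquad x=|\bx|~.
\]
Clearly $|K_0|\le Q^5/10\pi^2$. We also have $|K_0|\le9Q^4/(8\pi^2|s|)$.
For $x\ge|s|/9$ this follows from $|\sin qx|\le1$. For $x<|s|/9$, write
$\sin(qx)/qx$ as the mean of $e^{iqxz}$ over $-1\le z\le1$. The phase
$\Omega s+qxz$ has a monotonic $q$ derivative of modulus at least $8|s|/9$.
An integration by parts bounds the integral of its exponential over any
interval by $9/(4|s|)$, and the increasing factor $q^4$ multiplies this by
at most $Q^4$. Inserting the smaller of the two bounds in Eq.~(\ref{tt})
gives
\[
W_Q\le\frac9{2\pi^2}E^2Q^4t
\left[1+\max\left(0,\ln\frac{4Qt}{45}\right)\right]~,
\]
which implies Eq.~(\ref{thm1}). Only the bound on $\int|T|$ was used, so the
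same estimate applies to any other source.

Next we find the emission from a compact source. The difficulty is that the
power is very small, so the errors must stay small relative to it over an
arbitrarily long time. Choose a time scale $\tau$ and the weight
$w=\zeta(\tau\Omega)^2$. Here $\zeta$ is smooth and even, $0\le\zeta\le1$,
and $\zeta$ vanishes near zero and outside a bounded interval. Let $B(s)$ be
a ball of radius $r\le\tau$ whose centre $\by(s)$ moves with speed at most
$v\le\frac12$. Let $\Eo(s)$ be the energy outside the ball, and define
\[
\theta=\max_{0\le s\le t}\frac{\Eo(s)}E~,\qquad
S(s)=\int_{B(s)}T\,\dd^3x~,
\]
with $S=0$ outside $[0,t]$. The compact-source formula for the emitted
energy is
\begin{equation}
W_0=\int\left[\frac{|k*S^\circ|^2}{30\pi}
+\frac{(k*{\rm tr}\,S)^2}{36\pi}\right]\dd s~.
\label{W0}
\end{equation}
Here $S^\circ$ is the traceless part of $S$, and $k*$ is the filtered second
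time derivative that multiplies frequency $\omega$ by
$\omega^2\zeta(\tau\omega)$.

{\it Theorem 2.} There is a constant $C$, depending only on $\zeta$, such
that for every solution and all $t\ge\tau\ge C$,
\begin{equation}
-C\mu\le\frac{\tau^4(W-W_0)}{E^2t}
\le C\left[\mu+\mu^2\ln\left(e+\frac t\tau\right)\right]~,
\label{thm2}
\end{equation}
where $\mu=\theta+v+r/\tau+\tau^{-2}$. Moreover,
\begin{multline}
\sqrt W\le\sqrt{\Eo(0)}+\sqrt{\Eo(t)}\\
+C\left[(r/\tau)^{3/2}+(E/\tau^3)^{1/2}+\tau^{-2}\right]\sqrt E~.
\label{out}
\end{multline}

The important feature is that the lower bound in Eq.~(\ref{thm2}) contains
no factor that grows with $t$. We obtain it by testing the true source
against the free wave generated by a point source. This wave is the
analogue of the radiation reaction field of a moving charge \cite{dirac}.

To prove Eq.~(\ref{thm2}), measure lengths and times in units of $\tau$ and
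normalise $T$ so that $\int|T|\le2$. This removes a factor $E^2/\tau^3$ from
$W$ and $W_0$. For large $\tau$ the group velocity in the band lies between
$1$ and $9/8$. Let $b_0$ be the amplitude (\ref{b}) produced by the source
$S(s)\delta(\bx-\by(s))$. Then
\begin{equation}
W=\|b_0\|^2+2\,{\rm Re}\langle b-b_0,b_0\rangle+\|b-b_0\|^2~.
\label{split}
\end{equation}
The scalar product of two amplitudes is a double space-time integral of
their sources against the kernel
\[
K_{ijkl}(\bx,s)=\frac12\int\zeta^2q^2\,n_in_jn_kn_l\,
e^{i(\Omega s-\bq\cdot\bx)}\frac{\dd^3q}{(2\pi)^3}~.
\]
The Fourier transform of a smooth density on a sphere decays as $1/x$, so
$|K|+|\nabla K|\le C/(1+x)$ for all $s$. Outside the region
$\frac34|s|\le x\le\frac54|s|$, the gradient of the phase with respect to
$\bq$ has modulus at least $|s|/8$, and its higher derivatives are $O(|s|)$.
Three integrations by parts then give
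\begin{equation}
|K|+|\nabla K|\le C(1+|s|)^{-3}~.
\label{offcone}
\end{equation}

Now consider the field
\[
\Phi_{ij}(\bx,s)=\int K_{ijkl}(\bx-\by(s'),s-s')\,S_{kl}(s')\,\dd s'~,
\]
and let $d=|\bx-\by(s)|$. Because $v\le\frac12$, the distance
$|\bx-\by(s')|$ differs from $d$ by at most $\frac12|s-s'|$. Hence
Eq.~(\ref{offcone}) applies unless $4d/7\le|s-s'|\le4d$. In that range it
either applies or the kernel is at most $C/|s-s'|$, whose integral does not
depend on $d$. It follows that $|\Phi|+|\nabla\Phi|\le C$, uniformly in
$\bx$, $s$ and $t$. The cross term is
\begin{multline*}
\langle b-b_0,b_0\rangle=\int_0^t\dd s\bigg\{
\int_{\mathbb R^3\setminus B}T_{ij}\Phi_{ij}(\bx,s)\,\dd^3x\\
+\int_BT_{ij}\big[\Phi_{ij}(\bx,s)-\Phi_{ij}(\by(s),s)\big]\dd^3x\bigg\}~,
\end{multline*}
so its modulus is at most $C\mu t$.

In $\|b_0\|^2$ the kernel is evaluated at $(\by(s)-\by(s'),s-s')$. By
Eq.~(\ref{offcone}), replacing the first argument by zero changes the kernel
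by at most $Cv(1+|s-s'|)^{-2}$, and changes $\|b_0\|^2$ by at most $Cvt$.
For a source at rest we use
\[
\int|A_{nn}|^2\dd^2n=4\pi\left[\tfrac2{15}|A^\circ|^2
+\tfrac19|{\rm tr}\,A|^2\right]~,
\]
valid for any symmetric $A$, and
$q^4\dd q=[1+O(\tau^{-2})]\Omega^4\dd\Omega$. Parseval's identity then gives
$W_0[1+O(\tau^{-2})]$, and $W_0\le Ct$. Dropping the last term of
Eq.~(\ref{split}), which is non-negative, proves the lower bound.

For the upper bound we estimate that last term as in Theorem~1. The source
outside the ball has $\int|T|\le2\theta$. The source inside, less the point
source, is the divergence of a source of total weight at most $2r/\tau$, and
the divergence costs only a bounded factor $q$ in the band. Hence
$\|b-b_0\|^2\le C\mu^2t\ln(e+t)$, which completes Eq.~(\ref{thm2}).

To prove Eq.~(\ref{out}) we return to the original units and use
$\sqrt W\le\|a(0)\|+\|a(t)\|$. The cross term between $\hat\eta$ and
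$\bn\cdot\hat\bj$ in $|a|^2$ is odd in $\bq$. So $\|a\|$ is at most
$1+C\tau^{-2}$ times the band norm of the pair $(\hat\eta,\hat\bj)$. Write
$\bj=\bj/|\psi|+(|\psi|-1)\bj/|\psi|$. The modulus of the second term is at
most $|\eta||\nabla\psi|$, whose integral is at most $E$. The pair
$(\eta,\bj/|\psi|)$ has squared modulus at most $2\mathcal E$. Its part
outside the ball therefore has band norm at most $\sqrt{\Eo}$, and the
modulus of its part inside has integral at most $Cr^{3/2}\sqrt E$. Finally,
the Fourier transform of any function $f$ has band norm at most
$C\tau^{-3/2}\int|f|$. Adding the three contributions gives
Eq.~(\ref{out}).

We now apply this to Kelvin waves on a loop of size $R\gg1$. Put
\[
\Lambda=\ln R~,\qquad\sigma=\pi\Lambda~,\qquad\tau=2R^2/\Lambda~,
\]
so that $\sigma$ is the line tension. In units of $R$ and $\tau$, a closed
curve $\gamma$ with arclength $l$ and unit tangent $\bu=\gamma'$ moves under
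local induction according to $\dot\gamma=\bu\times\bu'$, and
$\dot\bu=\bu\times\bu''$. The radiation is governed by the tensor
\begin{equation}
M_{ik}=\oint u_iu_k\,\dd l~,
\end{equation}
whose trace is the conserved length. Differentiating twice in time and
integrating by parts gives, for any symmetric matrix $A$,
\begin{equation}
A_{ik}\ddot M_{ik}=2\oint\dot\bu\cdot
\left[A\dot\bu-\bu\times A\bu''-2\bu'\times A\bu'\right]\dd l~.
\label{Mdd}
\end{equation}
Thus $p=|\ddot M|^2$ is an explicit function of the shape of the curve.

Let $\cK$ be a family of smooth closed curves of common length $\lambda$,
without self-intersections and with centroid at the origin. We assume that
$\cK$ is compact in the topology of smooth curves, and that local induction
carries it into itself, up to translation, for all positive and negative
times. An example is the closure of the set of shapes visited by a periodic
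or quasi-periodic Kelvin wave of any amplitude, provided that the loop stays
clear of itself. Let $p_-$ and $p_+$ be the limits, for long averaging
times, of the least and greatest time averages of $p$ over motions in $\cK$.
They are equal in the example. The associated powers are
\begin{equation}
P_\pm=\frac{\sigma^2R^2p_\pm}{30\pi\tau^4}
=\frac{\pi\Lambda^6p_\pm}{480R^6}~.
\label{P}
\end{equation}

Fix a ball $D$ about the origin whose interior contains all the curves. We
say that $\psi$ is $\delta$-close to $\cK$ if there are a centre $\bx_0$ and
a curve $\gamma\in\cK$ such that
\begin{equation}
\left|\int\bX\Big(\frac{\bx-\bx_0}R\Big)\cdot
\frac{\nabla\times\bj}{2\pi R}\,\dd^3x
-\oint_\gamma\bX\cdot\bu\,\dd l\right|\le\delta
\label{close}
\end{equation}
for every field $\bX$ that vanishes outside $D$ and has $|\nabla\bX|\le1$.
This concerns only the position of the vortex at one instant. For the band
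we take $\zeta(\omega)=\zeta_0(\omega/N)-\zeta_0(N\omega)$ with $N>1$. Here
$\zeta_0$ is a fixed smooth even function of bounded support, equal to $1$
near zero and non-increasing in $|\omega|$.

{\it Theorem 3.} Suppose that $p_->0$, and let $0<\epsilon<1$. For every
sufficiently large $N$ there are $\delta>0$, $R_0$ and $C$ with the
following property. Let $R\ge R_0$ and $t\ge\tau/\delta$. Let $\psi$ be any
solution with $E\le(1+\delta)\sigma R\lambda$ that is $\delta$-close to
$\cK$ throughout $[0,t]$. Then there is a ball of radius $r=R^{3/2}$, whose
centre stays within $CR$ of the vortex, for which
\begin{gather}
\sqrt{\Eo(0)}+\sqrt{\Eo(t)}\ge\sqrt{(1-\epsilon)P_-t}-\sqrt{E/R}~,
\label{loss}\\
(1-\epsilon)P_-\le\frac Wt\le
\left[1+\epsilon+C\theta^2\ln\left(e+\frac t\tau\right)\right]P_+~.
\label{two}
\end{gather}
Furthermore, the duration is limited by
\begin{equation}
t\le\epsilon R^7/\Lambda^5~.
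\label{life}
\end{equation}

We need two published results. The first is the Jacobian estimate
\cite{js02,abo}. Suppose that $R\to\infty$ with $E/\sigma R$ bounded, and
measure lengths in units of $R$. Along a subsequence, the vorticity
normalised as in Eq.~(\ref{close}) converges weakly to a system of curves
without boundary (an integer-multiplicity rectifiable current). In any open
set, the lower limit of the energy divided by $\sigma R$ is at least the
length of these curves. This remains true if the term $\frac12\eta^2$ is
multiplied by a positive constant. The second is the uniqueness theorem of
Ref.~\cite{js15}. A family of closed curves of constant length that obeys
\begin{equation}
\frac{\dd}{\dd s}\oint\bX\cdot\bu\,\dd l
=-\oint u_iu_k\,\partial_i(\nabla\times\bX)_k\,\dd l
\label{weak}
\end{equation}
for all smooth $\bX$ of bounded support coincides with the smooth local
induction motion having the same initial curve, if that motion has no
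self-intersections.

It is enough to show that the conclusions eventually hold along any sequence
of solutions with $\delta\to0$ and $R\to\infty$. The first two steps follow
the approach of Jerrard \cite{jerrard}.

First we identify the stress. Choose any time in $[0,t]$ for each solution,
and place the origin at the corresponding centre $\bx_0$. Along a
subsequence the rescaled vorticity in $D$ tends to some $\gamma\in\cK$. The
Jacobian estimate assigns to $\gamma$ all the available energy. Hence
$E/\sigma R\to\lambda$, and the normalised energy distribution tends to
arclength on $\gamma$, with nothing left elsewhere or at infinity.

Let $U$ be an open set whose boundary meets $\gamma$ in zero length, and let
$A$ be a constant positive matrix. Applying the Jacobian estimate in the
coordinates $A^{-1/2}\bx$ gives, for any $c_0>0$,
\begin{multline*}
\liminf\frac1{2\sigma R}\int_{RU}
\left(A_{ik}\partial_i\psi^*\partial_k\psi+c_0\eta^2\right)\dd^3x\\
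\ge\int_{\gamma\cap U}\sqrt{\det A}\;|A^{-1/2}\bu|\,\dd l~.
\end{multline*}
There is equality at $A=I$, $c_0=1$. Pass to a subsequence on which each
term of the integral has a limit. The left side is then linear in $A$ and
$c_0$, so the first variations of the two sides must agree. Varying $c_0$
shows that $\eta^2$ contributes nothing. For $A=I+hA_1$, the integrand on
the right is $1+\frac12h({\rm tr}\,A_1-\bu\cdot A_1\bu)+O(h^2)$. Therefore,
as measures in the rescaled coordinates,
\begin{equation}
\frac{T_{ik}\,\dd^3x}{\sigma R}\longrightarrow
(\delta_{ik}-u_iu_k)\,\dd l\quad\mbox{on }\gamma~.
\label{Tlim}
\end{equation}

Second we identify the motion around the chosen time. Equation~(\ref{cons})
gives
\begin{equation}
\frac{\dd}{\dd s}\int\bX\cdot\nabla\times\bj\,\dd^3x
=\int T_{ik}\,\partial_i(\nabla\times\bX)_k\,\dd^3x~.
\label{vort}
\end{equation}
In units of $R$ and $\tau$, each moment of the normalised vorticity thus has
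a bounded time derivative. Along a subsequence all the moments converge on
every bounded window of scaled time, and their limits are continuous. By the
first step, the limiting vorticity at each instant is a translate of a curve
in $\cK$, or is zero if the centre has escaped to infinity. It is non-zero
on a maximal interval around the chosen time. On that interval
Eqs.~(\ref{Tlim}) and (\ref{vort}) give Eq.~(\ref{weak}), because
$\tau=2\pi R^2/\sigma$. By uniqueness, applied forwards and backwards, the
limit is a smooth motion in $\cK$. Such a motion stays bounded for bounded
times, so the interval is the whole window.

The chosen times were arbitrary, so these statements hold uniformly on
$[0,t]$. In particular, centres at times less than $\tau$ apart differ by at
most $CR$. We define $\by(s)$ by interpolating linearly between the centres
at $s=0,\tau,2\tau,\dots$, and keep it fixed after the last of these. Then
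$v\le CR/\tau$, the ball of radius $R^{3/2}$ contains the vortex, and
$\theta\to0$. Hence $\mu\to0$ in Theorem~2.

Third we evaluate $W_0$. On each window $S/\sigma R$ converges boundedly to
$\lambda I-M$, where $M$ belongs to a motion in $\cK$. The kernel $k$ is
integrable. Away from the ends of $[0,t]$, it follows that
$\tau^2k*S^\circ/\sigma R$ converges to $\ddot M$ filtered by $\zeta$. The
filtered trace tends to zero, since $\lambda$ is constant. Compactness of
$\cK$ bounds $M$ and all its time derivatives. The filter therefore changes
$\ddot M$ by $O(1/N)$ at high frequency and by $O(1/N^2)$ at low frequency,
uniformly in time. Now divide $[0,t]$ into windows of large fixed length in
units of $\tau$. Those near the ends form a vanishing fraction, because
$t/\tau\to\infty$. For large $N$ we obtain, eventually,
\[
(1-\epsilon/2)P_-t\le W_0\le(1+\epsilon/2)P_+t~.
\]

The powers $P_\pm$ are of order $E^2/\tau^4$, so the lower bound in
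Eq.~(\ref{two}) follows from Eq.~(\ref{thm2}). The square bracket in
Eq.~(\ref{out}) is $O(\Lambda^{3/2}R^{-3/4})$, which gives
Eq.~(\ref{loss}). Since $\Eo\le\theta E$ and $\theta\to0$,
Eq.~(\ref{loss}) forces $P_-t/E\to0$, and this gives Eq.~(\ref{life}).
Finally, Eq.~(\ref{life}) implies $\ln(e+t/\tau)=O(\Lambda)$, while
$\mu-\theta=O(\Lambda R^{-1/2})$. The upper bound in Eq.~(\ref{two}) then
follows from Eq.~(\ref{thm2}). This completes the proof.

The escaping energy is paid for in line length. Fix $\epsilon$ and $\delta$,
let $R\to\infty$, and take initial states that concentrate on a curve of
$\cK$ with $E/\sigma R\to\lambda$. Then $\Eo(0)=o(E)$. Define $\ell(t)$ as
$R$ times the length of any weak limit of the rescaled vorticity about
$\by(t)$. Applying the Jacobian estimate to the energy left in the ball
gives
\begin{equation}
\ell(0)-\ell(t)\ge(1-\epsilon)\frac{P_-t}\sigma-o(R)
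\label{length}
\end{equation}
for as long as the vortex remains $\delta$-close to $\cK$. The lifetime
bound (\ref{life}) says that it cannot remain so indefinitely. Every such
Kelvin wave is therefore unstable in the GP equation, even if it is stable
as a motion of a filament.

Two examples show when $p_->0$. The first is a ring that carries a rotating
two-lobed wave, which is one of Kida's rigid solutions \cite{kida}. Seen
along the axis its radius is $1+\alpha\cos2\varphi$ to first order in the
amplitude $\alpha$. The quantities $M_{xx}-M_{yy}$ and $2M_{xy}$ oscillate
in quadrature, with amplitude $3\pi\alpha$ and with the Kelvin frequency
$2\sqrt3$. Hence $p_\pm\simeq648\pi^2\alpha^2$ for small $\alpha$, and
\begin{equation}
P_\pm\simeq\frac{27\pi^3}{20}\,\frac{\alpha^2\Lambda^6}{R^6}~.
\end{equation}
The second is a standing wave of any mode number and amplitude, by which we
mean a periodic or quasi-periodic motion that passes through a non-circular
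plane curve. At that instant, let $A$ in Eq.~(\ref{Mdd}) be the projector on
the normal to the plane, say the $z$ axis. This gives
$\ddot M_{zz}=2\oint(\mathcal C')^2\dd l$, where $\mathcal C$ is the signed
curvature. Since $\ddot M$ is traceless,
$p\ge6[\oint(\mathcal C')^2\dd l]^2>0$ there, and so the time average of $p$
is positive.

In physical units the power in Eq.~(\ref{P}) is the time average of
\begin{equation}
P=\frac1{30\pi\rho c^5}\left(\frac{\rho\kappa^2\Lambda}{4\pi}\right)^2
\left|\frac{\dd^2}{\dd t^2}\oint u_iu_k\,\dd l\right|^2~,
\label{phys}
\end{equation}
where $\rho$ is the density, $c$ is the sound speed and $l$ is now the
physical arclength. This is the quadrupole formula of the formal theories
\cite{lighthill,mohring,gmn}, expressed through the tangent. For two weak
opposite waves of frequency $\omega$, containing $n_1$ and $n_2$ quanta, it
gives $\hbar^2(2\omega)^6n_1n_2/(15\pi\rho c^5)$, in agreement with
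Ref.~\cite{ks05}. What is new is that it is proved for the GP equation, at
finite amplitude and over the radiative time.

We can now compare with Eq.~(\ref{vinen}), according to which a tangle of
energy $E=\sigma\ell$ loses a power $\sigma\chi_2\ell^2/V$. When
$p_-=p_+=\bar p$, the power (\ref{P}) corresponds to
\begin{equation}
\chi_2=\frac{\bar p}{480\lambda^2}\,\frac{V\Lambda^5}{R^8}~,
\label{chi}
\end{equation}
and the prefactor is $27\alpha^2/80$ for the two-lobed ring. With one loop
in each volume $R^3$, the coefficient falls as $\Lambda^5/R^5$. For
$R=10^6$, about $0.2$~mm in helium-4, and $\alpha=0.3$, it is of order
$10^{-26}$. The value $0.006$, which Ref.~\cite{lead} found for several
initial conditions, is therefore not a universal constant of Kelvin wave
radiation. It describes waves a few healing lengths long in one
computational box.

Theorem~1 shows that no choice of amplitudes or phases closes the gap at low
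frequency. For any tangle with $E=\sigma\ell$, the mean power emitted below
$Q$ corresponds to
\begin{equation}
\chi_2\le\tfrac12\sigma VQ^4\ln(e+Qt)~.
\end{equation}
A coefficient of order one in a volume $R^3$ thus requires phonons with
$Q\gtrsim R^{-3/4}$, apart from logarithms. Kelvin waves on the scale of the
loops radiate at $Q\sim\Lambda/R^2$. At that wavenumber the power in
Theorem~3 is of order $E^2Q^4$, so it matches the bound of Theorem~1 up to
the logarithm.

Several questions are left open. Our upper bounds refer to a band of
frequencies, and do not exclude additional emission at the core scale. We do
not prove a lower bound on the lifetime, and a loop may leave the
neighbourhood of $\cK$ early, for example through a cascade or a
reconnection. Theorem~3 says nothing when $p_-=0$, as for a rigidly rotating
wave with threefold or higher symmetry, which has no oscillating quadrupole.
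It is also asymptotic in $R$, and does not predict the number measured for
the small rings of Ref.~\cite{lead}.

In summary, we have derived bounds on Kelvin wave radiation from the GP
equation alone. A thin loop whose tangent tensor oscillates loses energy and
line length at no less than the rate given by Eq.~(\ref{phys}), and cannot
keep its pattern of motion beyond a time of order $R^7/\ln^5R$. Emission at
the natural frequencies of such loops is nevertheless smaller than the Vinen
rate by a factor of order $R^{-5}$, apart from logarithms. If sound is to
account for the decay of a dilute tangle, the energy must first be
transferred to much higher frequencies.

\end{document}
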